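\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Mott random walk in an external field:\\ ballisticity and negative differential mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
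\maketitle

\begin{abstract}
We consider the Mott random walk on a marked Poisson point process in $\R^d$, $d\ge2$, driven by a constant field. For every density and every admissible field strength, we prove a strong law of large numbers with positive velocity and an annealed functional central limit theorem. Thus the zero-speed phase of the one-dimensional model disappears in higher dimensions. We then show that, for a fixed weak field $\lambda$ and density $\rho\to0$, the velocity is $\exp\{-(\lambda/\rho)^{1/(d-1)}\}$ up to dimensional constants in the exponent. In particular, increasing the field can slow the walker down by an arbitrarily large factor, as predicted in the physics literature on hopping conduction. The main difficulty is that every jump depends on the entire environment. We deal with it by means of an exact renewal structure for the annealed walk.
\end{abstract}

\section{Introduction}

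In a lightly doped semiconductor at low temperature, electrons are localized at impurities and move by hopping between them, at rates that decay exponentially with distance \cite{MA,BB}. The Mott random walk describes a single such carrier. Without an external field it is well understood in dimensions $d\ge2$: it satisfies an invariance principle \cite{FSS,CFP}, and its diffusion coefficient obeys Mott's law \cite{FSS,FM,Fa}.

With a field, the rigorous theory has been developed in dimension one. Faggionato, Gantert and Salvi \cite{FGS} gave criteria for positive and for zero speed. For a Poisson process of density $\rho$ and a field $\lambda\in(0,1)$, they show that the speed is positive if $\rho>1-\lambda$ and zero otherwise. See \cite{FGS2} for the Einstein relation and \cite{CFJ} for a strongly subdiffusive regime. These works rely on the linear order of the points. In higher dimensions, biased reversible walks have been analysed mainly for nearest-neighbour jumps on $\Z^d$, among random conductances \cite{Shen,Fr,BGN} or on percolation clusters \cite{BGP,Sz03,FH}. There one uses regeneration times, which separate the explored part of the environment from an independent part ahead. The Mott walk has no such separation, because each point affects each holding time. To our knowledge, its velocity at a fixed non-zero field has not been studied rigorously for $d\ge2$.

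On the physical side, B\"ottger and Bryksin (see \cite{BB}) and Nguyen and Shklovskii \cite{NS} argued that the current in a dilute system is limited by rare dead ends pointing along the field, and that it therefore \emph{decreases} as the field grows. This effect is called negative differential conductivity or mobility. It was revisited, heuristically and numerically, in \cite{Nen}.

In the present paper we settle both questions for the Mott walk in $d\ge2$. The walk is always ballistic, and at low density its velocity displays negative differential mobility.

\subsection{Definition of the model and main results}

Fix $d\ge2$ and write $|\cdot|$ for the Euclidean norm. We call $\ell(x):=x\cdot e_1$ the \emph{level} of $x\in\R^d$. Let $\xi$ be a Poisson point process of density $\rho>0$ on $\R^d$, with a point added at the origin. The points carry i.i.d.\ marks $E_x$ with law $\nu$ on a Polish space $\mathcal M$. Let $\kappa:\mathcal M^2\to[\kappa_0,1]$ be symmetric and measurable, with $\kappa_0>0$. The usual example is $\kappa(E,E')=\exp\{-\beta(|E|+|E'|+|E-E'|)\}$ with bounded energies.

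Given $\xi$, the walker $X=(X_t)_{t\ge0}$ jumps from $x$ to $y\in\xi\setminus\{x\}$ at rate
\begin{equation}
r(x,y):=\kappa(E_x,E_y)\,e^{-\psi(y-x)},
\end{equation}
and we set $r(x,x):=0$. The function $\psi$ has one of the two forms
\begin{align}
\psi(z)&=|z|-\lambda\,\ell(z), &&0<\lambda<1,\label{e:psi1}\\
\psi(z)&=|z|+2\lambda\max\{-\ell(z),0\}, &&0<\lambda<\infty.\label{e:psi2}
\end{align}
The first is the form used in \cite{FGS}. The second is the Miller--Abrahams form, in which only hops against the field are affected. Put $a:=\psi(e_1)/2\in(0,\frac12]$. In both cases $\psi$ is positively homogeneous and $(1+2\lambda)$-Lipschitz, and
\begin{equation}\label{e:psi}
\psi(z)\ge2a|z|\ \text{ for all }z,\qquad \psi(z)\le|z|\ \text{ if }\ell(z)\ge0.
\end{equation}
In both cases the walk is reversible with respect to $\pi(x):=e^{2\lambda\ell(x)}$.

We denote by $P^\xi_x$ the quenched law of the walk started at $x$, and by $\PP$ the annealed law of the walk started at $0$.

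\begin{theorem}\label{t:main}
For every $\rho>0$ and every $\psi$ as in \eqref{e:psi1} or \eqref{e:psi2}, there exists $v=v(\rho,\lambda)>0$ such that:
\begin{enumerate}
\item[(i)] (Law of large numbers) $X_t/t\to ve_1$, $\PP$-almost surely.
\item[(ii)] (Functional central limit theorem) Under $\PP$, the process $n^{-1/2}(X_{nt}-vnt\,e_1)_{t\ge0}$ converges in law, in the Skorohod topology, to a Brownian motion with a deterministic non-singular covariance matrix.
\end{enumerate}
\end{theorem}

Our second result concerns the dilute limit.

\begin{theorem}\label{t:low}
There are constants $c_d,C_d\in(0,\infty)$, depending only on $d$, such that for every $\lambda\in(0,\frac1{20}]$,
\begin{equation}\label{e:low}
c_d\le\liminf_{\rho\to0}\Big(\frac\rho\lambda\Big)^{\frac1{d-1}}\log\frac1{v(\rho,\lambda)}
\le\limsup_{\rho\to0}\Big(\frac\rho\lambda\Big)^{\frac1{d-1}}\log\frac1{v(\rho,\lambda)}\le C_d .
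\end{equation}
\end{theorem}

Comparing two values of the field gives the following.

\begin{corollary}[Negative differential mobility]
There is $A=A(d)>1$ such that, whenever $0<A\lambda_1\le\lambda_2\le\frac1{20}$,
\[
\lim_{\rho\to0}\frac{v(\rho,\lambda_2)}{v(\rho,\lambda_1)}=0 .
\]
\end{corollary}

The scale $\rho^{-1/(d-1)}$ in \eqref{e:low} is much larger than the typical distance $\rho^{-1/d}$ between points, which governs transport at zero field. In this sense the velocity is determined by atypical regions. Note that $\kappa$, and hence the temperature, is kept fixed in Theorem~\ref{t:low}. We do not prove that the limit in \eqref{e:low} exists, and the threshold $\frac1{20}$ has no significance.

The paper is arranged as follows. Section~\ref{ss:ideas} outlines the arguments. Section~\ref{s:con} represents the annealed walk as a self-interacting process driven by Poisson noise. Section~\ref{s:ball} contains a preliminary ballisticity estimate, from which we obtain a renewal structure and Theorem~\ref{t:main} in Section~\ref{s:reg}. Theorem~\ref{t:low} is proved in Section~\ref{s:low}.

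We will need to track the dependence on $\rho$. Fix $\bar\rho\ge1$, assume $\rho\le\bar\rho$, and set
\[
s:=\max\{1,\rho^{-1/(d-1)}\}.
\]
The letters $c,C,M$ denote positive constants that may change from line to line. They may depend on $d,\psi,\kappa_0,\bar\rho$ and on auxiliary parameters, but \emph{not on $\rho$}. Constants written $C_d$ depend only on $d$. The phrase ``for large $T$'' always means ``for all $T\ge e^{Ms}$, for some constant $M$''.

\subsection{Proof ideas}\label{ss:ideas}

In a region of diameter $T^2$ and dimension $d\ge2$, the largest empty ball has radius $o(\log T)$, so it can be crossed at rate $T^{-o(1)}$. Together with reversibility, this gives a bound on the principal Dirichlet eigenvalue, and hence almost linear progress up to time $T$. The use of such spectral bounds for biased walks goes back to \cite{Shen,Sz03}.

To pass to limit theorems we use regeneration in the sense of \cite{SZ}. Given the trajectory so far, the unvisited points form a Poisson process with an explicitly depleted intensity, much as in multi-particle aggregation \cite{KS}. The whole influence of the past can then be bounded by a single number $\Gamma_t$. A long forward jump makes $\Gamma_t$ small, after which the past has a good chance of never mattering again. Regenerating by forcing the walker away from a long-range influence, with tails supplied by a superpolynomial ballisticity estimate, is a technique from \cite{HHSST,BHSST}. Our way of isolating the random variables through which the past could act is close to the constructions for chains with long memory in \cite{CFF}.

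Theorem~\ref{t:low} reflects the dead ends of \cite{NS}. A chain of points of length $h/(2\lambda)$, pointing along the field inside an empty tube of width of order $h$, holds the walker for a time of about $e^h$. It has probability about $\exp\{-C\rho h^d/\lambda\}$, and optimizing gives $h\asymp(\lambda/\rho)^{1/(d-1)}$. The harder part is to show that nothing else is worse. For instance, an isolated point holds the walker much longer than a dead end of the same probability, and is harmless only because it is rarely entered. We capture this cancellation with a maximum principle for the occupation measure.

\section{Construction}\label{s:con}

Let $V_t$ be the set of points visited up to time $t$, and let $\cF_t$ be generated by the trajectory and the marks seen up to time $t$. A jump to a point not visited before is called a \emph{discovery}. For $y\in\R^d$ and $E\in\mathcal M$, define
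\[
\Lambda_t(y,E):=\int_0^t r(X_u,y)\,du ,
\]
where $y$ is given the mark $E$. We omit $E$ when it is clear from the context.

\begin{lemma}\label{l:cond}
\begin{enumerate}
\item[(a)] Let $\sigma$ be an $(\cF_t)$-stopping time which, when finite, is a jump time. Given $\cF_\sigma$, on $\{\sigma<\infty\}$, the marked points of $\xi\setminus V_\sigma$ form a Poisson process with intensity $\rho\,e^{-\Lambda_\sigma(y,E)}\,dy\,\nu(dE)$.
\item[(b)] Under $\PP$, the walker jumps at time $t$ to each $z\in V_{t-}$ at rate $r(X_{t-},z)$, and discovers a point $(y,E)$ at rate $\rho\,r(X_{t-},y)\,e^{-\Lambda_t(y,E)}\,dy\,\nu(dE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a trajectory $x_0,\dots,x_n$, stopped at the time $t$ of its $n$-th jump, with $k$ discoveries. Its quenched probability density is
\[
\prod_{i<n}r(x_i,x_{i+1})\,\exp\Big\{-\sum_{z\in\xi}\Lambda_t(z)\Big\}.
\]
Multiply by $\exp\{-\sum_{z\in\xi\setminus V_t}g(z)\}$ with $g\ge0$, sum over the choices of the $k$ discovered points, and average over $\xi$. By the multivariate Mecke formula and the formula for the Laplace functional \cite{LP}, we obtain the density
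\[
\rho^k\prod_{i<n}r(x_i,x_{i+1})\,
\exp\Big\{-\sum_{z\in V_t}\Lambda_t(z)-\rho\int(1-e^{-\Lambda_t})\Big\}
\exp\Big\{-\rho\int e^{-\Lambda_t}(1-e^{-g})\Big\},
\]
the integrals being with respect to $dy\,\nu(dE)$. The last factor proves (a) for the $n$-th jump time, and the general case follows by summing over $n$.

For (b), take $g=0$ and let $t_z$ be the discovery time of $z$. The total rate of the process described in (b), integrated over $[0,t]$, equals
\[
\sum_{z\in V_t}\big(\Lambda_t(z)-\Lambda_{t_z}(z)\big)+\rho\int(1-e^{-\Lambda_t}).
\]
Each discovery contributes a further factor $\rho e^{-\Lambda_{t_z}(z)}$ to its density. So the two densities agree.
\end{proof}

We realize the process in (b) as follows. Take an initial mark with law $\nu$ and two Poisson processes, all independent:
\begin{itemize}
\item $\Pi$, with atoms $(t,z,E,u)\in\R_+\times\R^d\times\mathcal M\times[0,1]$ and intensity $\rho\,e^{-\psi(z)}\,dt\,dz\,\nu(dE)\,du$;
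\item $\Pi'$, with atoms $(t,u)\in\R_+^2$ and Lebesgue intensity.
\end{itemize}
At an atom of $\Pi$, put $y:=X_{t-}+z$. The walker discovers $(y,E)$ if
\[
u\le\kappa(E_{X_{t-}},E)\,e^{-\Lambda_t(y,E)} .
\]
At an atom of $\Pi'$, list the points $z\in V_{t-}$, starting from the most recently discovered. Assign to them consecutive intervals of lengths $r(X_{t-},z)$, starting from $0$. The walker jumps to $z$ if $u$ lies in the interval of $z$. We write $Z_t$ for the total length of these intervals.

Let $W_t$ be the sum of $1+|z|$ over the atoms of $\Pi$ in $[0,t]$. This is a compound Poisson process, and by \eqref{e:psi},
\begin{equation}\label{e:W}
|V_t|\le1+W_t,\qquad \sup_{u\le t}|X_u|\le W_t,\qquad \EE\big[e^{aW_t}\big]\le e^{Ct}.
\end{equation}
Since $Z_t\le|V_t|$, there is no explosion. By sampling $\xi$ from its conditional law given the trajectory, we may regard $\xi$, $X$, $\Pi$ and $\Pi'$ as defined on one probability space.

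\section{A ballisticity estimate}\label{s:ball}

Let $B_T$ be the ball of radius $T^2$ about the origin, and let $\Theta$ be the exit time of $B_T$. Fix $\eps\in(0,1)$ and put $R_T:=\frac\eps4\log T$. Let $\cG_T^\eps$ be the event that:
\begin{enumerate}
\item[(G1)] each cube $z+[0,1)^d$, $z\in\Z^d$, contains at most $\log^2(T+|z|)$ points of $\xi$;
\item[(G2)] each ball of radius $R_T$ with centre in $2B_T$ contains a point of $\xi$.
\end{enumerate}
For every $m$,
\begin{equation}\label{e:G}
\PP\big((\cG_T^\eps)^c\big)\le T^{-m}\quad\text{for large }T.
\end{equation}
For (G1) this is a Poisson tail bound. For (G2), each ball in question contains one of at most $CT^{2d}$ fixed cubes of side $cR_T$. Moreover, $\rho R_T^d\ge(\eps/4)^dM^{d-1}\log T$ when $T\ge e^{Ms}$. This is where we use $d\ge2$.

Under (G1), for $x\in2B_T$, $\alpha>0$ and $u\ge0$,
\begin{equation}\label{e:sum}
\sum_{y\in\xi:\,|y-x|\ge u}e^{-\alpha|y-x|}\le C_\alpha\,e^{-\alpha u/2}\log^2T .
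\end{equation}
In particular, the total jump rate from any point of $B_T$ is at most $C\log^2T$.

Let $\cL$ be the generator of the quenched walk. For $\varphi$ supported in $\xi\cap B_T$, define
\[
\|\varphi\|^2:=\sum_x\pi(x)\varphi(x)^2,\qquad
\cE(\varphi):=\sum_{\{x,y\}\subset\xi}\pi(x)r(x,y)\big(\varphi(x)-\varphi(y)\big)^2 .
\]
Then $\cE$ is the Dirichlet form of the walk killed at time $\Theta$.

\begin{lemma}\label{l:gap}
For large $T$, on $\cG_T^\eps$, we have $\cE(\varphi)\ge(1+\lambda)T^{-\eps}\|\varphi\|^2$ for all $\varphi$ supported in $\xi\cap B_T$.
\end{lemma}

\begin{proof}
For $x\in\xi\cap B_T$, choose $x^+\in\xi$ within distance $R_T$ of $x+2R_Te_1$. Then
\[
\pi(x)\le e^{-2\lambda R_T}\pi(x^+),\qquad r(x,x^+)\ge\kappa_0e^{-3R_T}.
\]
By (G1), the map $x\mapsto x^+$ is at most $C\log^{d+2}T$ to one. Hence $\sum_x\pi(x)\varphi(x^+)^2\le\frac14\|\varphi\|^2$ for large $T$. The triangle inequality now gives
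\[
\|\varphi\|^2\le4\sum_x\pi(x)\big(\varphi(x)-\varphi(x^+)\big)^2\le4\kappa_0^{-1}T^{3\eps/4}\,\cE(\varphi).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:ball}
For all $\eps\in(0,1)$ and $m\ge1$ there is $C$ such that, for large $T$, with probability at least $1-T^{-m}$,
\begin{equation}\label{e:ball}
\ell(X_t)-\ell(X_{t'})\ge T^{-\eps}(t-t')-C\log T\qquad\text{for all }0\le t'\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:W} and \eqref{e:G}, we may work on $\cG_T^\eps\cap\{\Theta>T+1\}$. Lemma~\ref{l:gap} and self-adjointness give
\[
P^\xi_x(X_t=y,\ \Theta>t)\le\exp\{\lambda\ell(y-x)-\lambda T^{-\eps}t\}.
\]
There are at most $T^{2d+1}$ points in $B_T$. By the Markov property, for fixed $t'\le t$, the inequality in \eqref{e:ball} therefore fails before time $\Theta$ with probability at most $T^{2d+1-\lambda C}$.

Take $C$ large and apply a union bound over the pairs of times in a grid of mesh $T^{-m-3}$. The jump rates are at most $C\log^2T$, so the probability that some grid interval contains two jumps is $o(T^{-m})$. Outside this event, the bound for grid times implies the bound for all times, with $C$ replaced by $C+1$.
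\end{proof}

\section{Regeneration: proof of Theorem~\ref{t:main}}\label{s:reg}

Let $\eps_0\in(0,1)$ be a parameter, to be fixed in Lemma~\ref{l:alarm}. We measure the influence of the past by
\begin{equation}\label{e:Gamma}
\Gamma_t:=e^{-a\ell(X_t)}\Big(\eps_0+\int_0^te^{a\ell(X_u)}\,du+\sum_{z\in V_t\setminus\{X_t\}}e^{a\ell(z)}\Big).
\end{equation}
Since $r(x,y)\le e^{-a|x-y|}$, for every marked point $y$ we have
\begin{equation}\label{e:env}
\eps_0e^{-a\ell(y)}+\Lambda_t(y)+\sum_{z\in V_t\setminus\{X_t\}}r(y,z)\le\Gamma_t\,e^{-a\ell(y-X_t)} .
\end{equation}

In the notation of Section~\ref{s:con}, and with $\kappa=\kappa(E_{X_{t-}},E)$, we call an atom an \emph{alarm} if
\begin{align*}
\kappa\,e^{-\Lambda_t(y,E)-\eps_0e^{-a\ell(y)}}&<u\le\kappa\,e^{-\Lambda_t(y,E)}&&\text{for an atom of }\Pi,\\
Z_t&<u\le Z_t+\eps_0e^{-a\ell(X_{t-})}&&\text{for an atom of }\Pi'.
\end{align*}
These are the atoms whose effect could change if the walker had a past of influence $\eps_0$ before time $0$. Let $D$ be the time of the first alarm.

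\begin{lemma}\label{l:alarm}
There is a constant $C_1$ such that, with $\eps_0:=e^{-C_1s}$, we have $\PP(D=\infty)\ge\frac12$. Moreover, for every $m$, $\PP(T\le D<\infty)\le T^{-m}$ for large $T$.
\end{lemma}

\begin{proof}
By \eqref{e:psi}, alarms occur at rate at most $C\eps_0e^{-a\ell(X_{t-})}$. So for any interval $I$ and any $\eta>0$,
\[
\PP(\text{there is an alarm in }I)\le\eta+\PP\Big(C\eps_0\int_Ie^{-a\ell(X_t)}\,dt>\eta\Big).
\]
Apply Proposition~\ref{p:ball} with $\eps=\frac12$ at the scales $2^jT$, $j\ge0$. With probability at least $1-2T^{-m-1}$, we get $\ell(X_t)\ge-C\log T$ for $t\le T$ and $\ell(X_t)\ge t^{1/3}$ for $t\ge T$.

Taking $I=[T,\infty)$ proves the second claim. For the first, take $m=1$ and $T=e^{Ms}$. Then $\int_0^\infty e^{-a\ell(X_t)}dt\le e^{Cs}$ with probability at least $\frac34$, and it remains to choose $C_1$ large.
\end{proof}

We call $t$ a \emph{candidate time} if $\Pi$ has an atom $(t,z,E,u)$ with $u\le\kappa_0/e$ such that jumping to $X_{t-}+z$ would give $\Gamma_t\le\eps_0$. This condition does not involve $E$. By \eqref{e:env}, the jump does take place, and the atom is not an alarm.

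For a candidate time $t$, let $X^{(t)}$ be the \emph{restarted process}. It is the walker of Section~\ref{s:con}, started at the origin with mark $E$ and no past, and driven by the atoms after time $t$, shifted back by $t$. Let $D^{(t)}$ be the time of its first alarm.

\begin{lemma}\label{l:nest}
If $t$ is a candidate time, then $X_{t+u}=X_t+X^{(t)}_u$ for all $u<D^{(t)}$, and $X$ has no alarm in $[t,t+D^{(t)})$.
\end{lemma}

\begin{proof}
We argue by induction over the jumps. Suppose that the two processes agree before time $t+u$.

Consider an atom of $\Pi$ at that time, proposing the point $y$. We have $\Lambda_{t+u}(y)=\Lambda_t(y)+\Lambda^{(t)}_u(y-X_t)$. By \eqref{e:env} and $\Gamma_t\le\eps_0$,
\[
\Lambda_t(y)+\eps_0e^{-a\ell(y)}\le\eps_0e^{-a\ell(y-X_t)} .
\]
So the alarm interval of $X$, whose right endpoint is its acceptance threshold, lies inside the alarm interval of $X^{(t)}$. An atom outside the latter has the same effect on both processes and is not an alarm for $X$.

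Consider now an atom of $\Pi'$. Both processes assign the same intervals to the points discovered from time $t$ on. For $X$, these are followed by the intervals of the older points and then by its alarm interval. By \eqref{e: env-placeholder}
\end{proof}

\end{document}
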